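\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\numberwithin{prop}{section}
\numberwithin{equation}{section}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\dist}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\NW}{\mathrm{NW}}
\newcommand{\SE}{\mathrm{SE}}
\newcommand{\SW}{\mathrm{SW}}

\title{A short proof that surface groups are flexibly stable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short combinatorial proof of the theorem of Lazarovich, Levit and Minsky that surface groups are flexibly stable in permutations. It recovers their rate $\delta\ln(1/\delta)$, with explicit constants that do not depend on the genus. The main step shows that a permutation close to a commutator $[a,b]$ is the restriction of a commutator $[A,B]$, where $A$ and $B$ are close to $a$ and $b$ and act on a slightly larger set.
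\end{abstract}

\maketitle

\section{Introduction}

A group is stable in permutations if permutations that nearly satisfy its defining relations can be slightly modified so as to satisfy them exactly. In the flexible version one may also add a few points to the set being permuted. Lazarovich, Levit and Minsky \cite{LLM} proved that surface groups are flexibly stable by studying the geometry of branched covers. This note gives a self-contained proof that works directly with the permutations.

\subsection*{Flexible stability}

For $\sigma,\tau$ in the symmetric group $\mathrm{S}_N$ let $\dist_N(\sigma,\tau)$ be the proportion of points $x$ with $\sigma x\neq\tau x$. This metric is bi-invariant. If $F_\Sigma$ is the free group on a finite set $\Sigma$ and $\rho_1,\rho_2\in\Hom(F_\Sigma,\mathrm{S}_N)$, put
$$\dist_N(\rho_1,\rho_2)=\sum_{s\in\Sigma}\dist_N(\rho_1(s),\rho_2(s)).$$
For $M\ge N$ write $\mathcal{E}_N^M(\rho)$ for the action on $M$ points obtained from $\rho$ by adding $M-N$ fixed points.

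\begin{definition*}
A group is \emph{flexibly stable in permutations} if it has a finite presentation $\langle\Sigma\mid R\rangle$ for which every $\varepsilon>0$ admits a $\delta>0$ as follows. Whenever $\rho\in\Hom(F_\Sigma,\mathrm{S}_N)$ has $\dist_N(\rho(r),\id)<\delta$ for all $r\in R$, there are $N\le M\le(1+\varepsilon)N$ and $\rho'\in\Hom(F_\Sigma,\mathrm{S}_M)$ with $\rho'(r)=\id$ for all $r\in R$ and $\dist_M(\mathcal{E}_N^M(\rho),\rho')<\varepsilon$.
\end{definition*}

We compose permutations from right to left and write $[a,b]=aba^{-1}b^{-1}$. The fundamental group of the closed orientable surface of genus $g$ is presented by
$$\Sigma=\{\alpha_1,\beta_1,\ldots,\alpha_g,\beta_g\},\qquad r=[\alpha_1,\beta_1]\cdots[\alpha_g,\beta_g].$$
All estimates are in terms of the function $\eta(\delta)=\delta\ln(e/\delta)$, with $\eta(0)=0$. It is continuous and increasing on $[0,1]$.

\begin{theorem}\label{thm:main}
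The fundamental group of a closed orientable surface of genus $g\ge2$ is flexibly stable in permutations. More precisely, let $\rho\in\Hom(F_\Sigma,\mathrm{S}_N)$ and $\delta=\dist_N(\rho(r),\id)$. Then there is $\rho'\in\Hom(F_\Sigma,\mathrm{S}_M)$ with $\rho'(r)=\id$,
$$N\le M\le\big(1+14\,\eta(\delta)\big)N\qquad\text{and}\qquad \dist_M\big(\mathcal{E}_N^M(\rho),\rho'\big)\le56\,\eta(\delta).$$
\end{theorem}

The first assertion is \cite[Theorem 1.1]{LLM}, and it follows from the second since $\eta(\delta)\to0$ as $\delta\to0$. The rate is the one obtained in \cite{LLM}, where the constants depend on the surface.

\subsection*{On our method}

We regard the relation as an equation $[a,b]=c$, in which $a$ and $b$ come from the first handle and $c$ comes from all the others. We keep $c$ fixed and solve for $a$ and $b$ on a larger set, with no regard for what happens at the new points.

\begin{theorem}\label{thm:commutator}
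Let $a,b,c$ be permutations of a set $\Omega$ of size $N$ and let $\delta=\dist_N([a,b],c)$. There are a finite set $\Omega'\supset\Omega$, permutations $A,B\in\Sym(\Omega')$ and a subset $Z\subset\Omega'$ with $|Z|\le14\,\eta(\delta)N$ such that
\begin{enumerate}
\item $[A,B]x=cx$ for every $x\in\Omega$, and
\item every $x\in\Omega'\setminus Z$ belongs to $\Omega$ and satisfies $Ax=ax$ and $Bx=bx$.
\end{enumerate}
\end{theorem}

In the setting of Theorem \ref{thm:main} the commutator $[A,B]$ induces an even permutation of the new points. This is itself a commutator, so the second handle can cancel it (Section \ref{sec:reduction}).

To prove Theorem \ref{thm:commutator} we mark one edge of the Schreier graph of $a$ and $b$ for each error. The pigeonhole principle enlarges the marked edges to a small subgraph without leaves (Section \ref{sec:cut}). Cutting along this subgraph splits some vertices into several pieces, and the pieces are the points of $\Omega'$ (Section \ref{sec:proof}).

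The plan of cutting along a small graph through the errors and then filling in is taken from \cite{LLM}, as is the term \emph{cut graph}. There the graph is extracted from the Delaunay graph of a singular hyperbolic surface and must have locally convex complementary regions. These are then capped off by a quantitative form of the LERF property \cite[Theorem 1.2]{LLM}. What is new here is to cut within a single handle. Convexity then reduces to the absence of leaves, and most of the capping reduces to extending two partial bijections to permutations. We neither use nor reprove the quantitative LERF theorem.

The remaining ingredients are classical. Completing partial permutations is the device behind M.~Hall's theorem \cite{Hall,Stallings}. The path count in Section \ref{sec:cut} is the one in the Moore bound for the girth of a graph. That even permutations are commutators is in Ore \cite{Ore}. This fact is a standard means of extending a cover from the boundary of a surface to its interior \cite{DR}, and a lemma of that kind due to Neumann \cite[Lemma 3.2]{Neumann} is used in \cite{LLM}.

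\subsection*{Stability and related works}

Stability with $M=N$ is called strict. It holds for finite groups by Glebsky and Rivera \cite{GR}, for finitely generated abelian groups by Arzhantseva and P\u{a}unescu \cite{AP}, and for finitely generated virtually free groups by Lazarovich and Levit \cite{LL}. Becker and Lubotzky \cite{BL} showed that it fails for infinite sofic groups with property (T), and introduced the flexible notion.

Bowen and Burton \cite{BB} showed that flexible stability of $\mathrm{PSL}_d(\mathbb{Z})$ for some $d\ge5$ yields a non-sofic group, and Thom \cite{Thom} has recently proved this stability for $d\ge6$. Flexible stability fails for $F_2\times\mathbb{Z}$ by a theorem of Ioana \cite{Ioana}.

For surface groups we know of no earlier proof other than that of \cite{LLM}. Like that proof, ours adds points, and it does not decide whether these groups are strictly stable.

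\section{Commutators and flexible stability}\label{sec:reduction}

In this section we deduce Theorem \ref{thm:main} from Theorem \ref{thm:commutator}.

\subsection*{Even permutations}

We include a proof of the fact that we need.

\begin{lemma}[Ore \cite{Ore}]\label{lem:Ore}
Every even permutation $\pi$ of a finite set $\Delta$ is a commutator in $\Sym(\Delta)$.
\end{lemma}

\begin{proof}
Identify a cycle of $\pi$ of length $n$ with the map $i\mapsto i+1$ on $\mathbb{Z}/n\mathbb{Z}$. For any integer $k$ it equals $f_{k+1}f_k$, where $f_k(i)=k-i$. If $n$ is odd then $f_k$ has one fixed point. If $n$ is even then $f_k$ has two fixed points for even $k$ and none for odd $k$.

The number of cycles of even length is even. Take $k=1$ on half of them and $k=0$ on all other cycles. This gives $\pi=st$, where $s^2=t^2=\id$ and $s,t$ have equally many fixed points. Hence $t=vs^{-1}v^{-1}$ for some $v$, and $\pi=[s,v]$.
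\end{proof}

\subsection*{The second handle}

Given permutations $\sigma$ and $\tau$ of disjoint sets, write $\sigma\sqcup\tau$ for the resulting permutation of the union.

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Theorem \ref{thm:commutator}]
Let $\Omega=\{1,\ldots,N\}$ and
$$a=\rho(\alpha_1),\qquad b=\rho(\beta_1),\qquad c=\rho\big([\alpha_2,\beta_2]\cdots[\alpha_g,\beta_g]\big)^{-1}.$$
Then $\rho(r)=[a,b]c^{-1}$, so $\dist_N([a,b],c)=\delta$. Take $\Omega',A,B,Z$ from Theorem \ref{thm:commutator}. Put $\Delta=\Omega'\setminus\Omega$ and $M=|\Omega'|$, and number the points of $\Delta$ from $N+1$ to $M$.

By (1) we have $[A,B]=c\sqcup c'$ for some $c'\in\Sym(\Delta)$. Both $[A,B]$ and $c$ are even, so $c'$ is even. Lemma \ref{lem:Ore} gives $u,v\in\Sym(\Delta)$ with $[u,v]=(c')^{-1}$. Define
$$\rho'(\alpha_1)=A,\quad \rho'(\beta_1)=B,\quad \rho'(\alpha_2)=\rho(\alpha_2)\sqcup u,\quad \rho'(\beta_2)=\rho(\beta_2)\sqcup v,$$
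and $\rho'(s)=\rho(s)\sqcup\id$ for every other generator $s$. Then
$$\rho'(r)=(c\sqcup c')\big(c^{-1}\sqcup[u,v]\big)=\id.$$
By (2) we have $\Delta\subset Z$, so $M\le N+|Z|$. Moreover $\rho'$ and $\mathcal{E}_N^M(\rho)$ differ only on four generators, and only at points of $Z$. Their distance is therefore at most $4|Z|/M\le56\,\eta(\delta)$.
\end{proof}

\section{Cut graphs}\label{sec:cut}

Let $X$ be a $4$-regular graph with $N$ vertices, with loops and multiple edges allowed. Each edge consists of two half-edges. We identify a subgraph $\Gamma$ with its set of edges, so that $|\Gamma|$ counts edges. The degree of a vertex in $\Gamma$ is the number of half-edges of $\Gamma$ at that vertex, and a \emph{leaf} is a vertex of degree one.

\begin{definition*}
A \emph{cut graph} in $X$ is a subgraph without leaves.
\end{definition*}

\begin{prop}\label{prop:cut}
Every set $E$ of $m\le N$ edges of $X$ is contained in a cut graph $\Gamma$ with $|\Gamma|\le7\,\eta(m/N)N$.
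\end{prop}

We remove the leaves in stages. A stage is cheap when there are many leaves.

\begin{lemma}\label{lem:leaf}
If a subgraph $\Gamma$ has $\ell\ge1$ leaves, then adding at most $2\ln(eN/\ell)$ edges to it produces a subgraph with fewer leaves.
\end{lemma}

\begin{proof}
Let $n$ be the least integer with $3^n\ell>N$. Since $\ell\le N$ we have
$$1\le n\le1+\log_3(N/\ell)\le\ln(eN/\ell).$$
Consider the non-backtracking paths of length $n$ in $X$ that start at a leaf of $\Gamma$ and leave it along a half-edge not in $\Gamma$. They may later meet $\Gamma$ or themselves. There are $3^n\ell>N$ such paths, so two of them end at the same vertex. Delete from these two their longest common final segment. As they are distinct and of equal length, what remains is a pair of paths of positive length that arrive at a common vertex along different half-edges. Add their edges to $\Gamma$.

Every vertex of the two paths now has degree at least two. For the common endpoint this was just arranged. For an intermediate vertex it holds because the paths do not backtrack. A starting vertex has its old half-edge and a new one. All other degrees are unchanged. So no leaf has been created and at least one has disappeared.
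\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cut}]
If $m=0$ take $\Gamma$ to be empty. Otherwise start from $E$, which has at most $2m$ leaves, and apply Lemma \ref{lem:leaf} until no leaf remains. Each value $\ell\in\{1,\ldots,2m\}$ occurs at most once, and $\ln(eN/\ell)>0$ for all these values. The resulting cut graph satisfies
$$|\Gamma|\le m+2\sum_{\ell=1}^{2m}\ln\frac{eN}{\ell}\le m+2\int_0^{2m}\ln\frac{eN}{t}\,dt=m+4m\ln\frac{e^2N}{2m}\le7m\ln\frac{eN}{m}.$$
The last step uses $1+4\ln(e/2)<3$ and $\ln(eN/m)\ge1$.
\end{proof}

\section{Proof of the commutator theorem}\label{sec:proof}

Let $a,b,c\in\Sym(\Omega)$ and $\delta$ be as in Theorem \ref{thm:commutator}. Put $\tilde a=cbab^{-1}$, so that
$$c=\tilde a\,b\,a^{-1}b^{-1}\qquad\text{and}\qquad\dist_N(a,\tilde a)=\dist_N([a,b],c)=\delta.$$
We will construct a single permutation $A$ that acts like $\tilde a$ at one of its two occurrences in $ABA^{-1}B^{-1}$ and like $a$ at the other.

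\subsection*{Corners and sectors}

Let $X$ be the Schreier graph of $a$ and $b$. Its vertex set is $\Omega$, and for each $x\in\Omega$ it has an \emph{$a$-edge} from $x$ to $ax$ and a \emph{$b$-edge} from $x$ to $bx$. Apply Proposition \ref{prop:cut} to the $a$-edges from the $\delta N$ points $x$ with $ax\ne\tilde ax$. This gives a cut graph $\Gamma$ with $|\Gamma|\le7\,\eta(\delta)N$ such that
\begin{equation}\label{eq:agree}
ax=\tilde ax\quad\text{whenever the $a$-edge from $x$ is not in $\Gamma$.}
\end{equation}

Draw the four half-edges at each vertex as a cross, so that $a$-edges leave to the east and arrive from the west, while $b$-edges leave to the north and arrive from the south. Between the half-edges lie four \emph{corners} $\NE,\NW,\SW,\SE$.

\begin{definition*}
Two corners lie in the same \emph{sector} if they are at the same vertex and one can turn from one to the other about that vertex without crossing a half-edge of $\Gamma$.
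\end{definition*}

A vertex of degree $k\ge2$ in $\Gamma$ has $k$ sectors, and a vertex not on $\Gamma$ has one. We write $x_\NE$ for the sector containing the north-east corner at $x$, and similarly for the other corners. The absence of leaves gives the following.

\begin{lemma}\label{lem:sector}
The corners on the two sides of a half-edge lie in the same sector if and only if that half-edge is not in $\Gamma$.
\end{lemma}

\begin{proof}
If the half-edge is not in $\Gamma$ we may cross it. If it is in $\Gamma$ then so is a second half-edge at the same vertex, which blocks the other way around.
\end{proof}

\subsection*{The permutations $A$ and $B$}

Let $\Omega'$ be the set of all sectors.

\begin{prop}\label{prop:AB}
There are $A,B\in\Sym(\Omega')$ such that for every $x\in\Omega$
\begin{equation}\label{eq:rules}
\begin{aligned}
A\,x_\NE&=(ax)_\NW, &\qquad B\,x_\NW&=(bx)_\SW,\\
A\,x_\SE&=(\tilde ax)_\SW, &\qquad B\,x_\NE&=(bx)_\SE.
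\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
Sectors at different vertices are different, so each of the four rules on its own defines a bijection between two subsets of $\Omega'$. To compare the two rules for $A$, let $x,y\in\Omega$ and let $h$ be the $a$-edge from $x$. It leaves $x$ to the east and arrives at $ax$ from the west. By Lemma \ref{lem:sector},
\begin{align*}
x_\NE=y_\SE\quad&\Longleftrightarrow\quad h\notin\Gamma\ \text{ and }\ x=y,\\
(ax)_\NW=(\tilde ay)_\SW\quad&\Longleftrightarrow\quad h\notin\Gamma\ \text{ and }\ ax=\tilde ay.
\end{align*}
The conditions on the right are equivalent by \eqref{eq:agree}. Hence the two rules together give a well-defined injective map on a subset of $\Omega'$.

The same holds for $B$. Indeed, by Lemma \ref{lem:sector} each of the equalities $x_\NW=y_\NE$ and $(bx)_\SW=(by)_\SE$ says that $x=y$ and that the $b$-edge from $x$ is not in $\Gamma$. Since $\Omega'$ is finite, both partial injections extend to permutations.
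\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:commutator}]
Regard $\Omega$ as a subset of $\Omega'$ by identifying $x$ with $x_\SW$, and take $A$ and $B$ from Proposition \ref{prop:AB}. The rules \eqref{eq:rules} give
$$x_\SW\overset{B^{-1}}{\longmapsto}(b^{-1}x)_\NW\overset{A^{-1}}{\longmapsto}(a^{-1}b^{-1}x)_\NE\overset{B}{\longmapsto}(ba^{-1}b^{-1}x)_\SE\overset{A}{\longmapsto}(\tilde aba^{-1}b^{-1}x)_\SW.$$
The last term is $(cx)_\SW$, which proves (1).

Let $Z$ be the set of sectors at the vertices of $\Gamma$. Its size is the sum of the degrees in $\Gamma$, so $|Z|=2|\Gamma|\le14\,\eta(\delta)N$. Any other sector is the only sector $x_\SW=x_\SE=x_\NW$ at a vertex $x$ not on $\Gamma$. It therefore belongs to $\Omega$, and \eqref{eq:rules} and \eqref{eq:agree} give $Ax=\tilde ax=ax$ and $Bx=bx$. This proves (2).
\end{proof}

The proof of Theorem \ref{thm:main} is now complete.

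\begin{remark*}
The argument also applies to closed non-orientable surfaces of genus $k\ge3$, whose fundamental groups have the single relator $[\alpha,\beta]\gamma_1^2\cdots\gamma_{k-2}^2$. Take $a=\rho(\alpha)$, $b=\rho(\beta)$ and $c=\rho(\gamma_1^2\cdots\gamma_{k-2}^2)^{-1}$. As in Section \ref{sec:reduction} we get $[A,B]=c\sqcup c'$ with $c'\in\Sym(\Delta)$ even. Adjoin a second copy $\Delta^*$ of $\Delta$, and use Lemma \ref{lem:Ore} to extend $A$ and $B$ so that their commutator acts on $\Delta^*$ as $c'$. Extend $\rho(\gamma_1)$ by $x\mapsto x^*$ and $x^*\mapsto(c')^{-1}x$ for $x\in\Delta$, and extend the other $\rho(\gamma_i)$ trivially. Then $\gamma_1^2$ acts as $(c')^{-1}$ on both copies, so the relation holds. At most $2|Z|$ points are added, and three generators are changed, each at no more than $2|Z|$ points. These groups are therefore flexibly stable with the same rate up to a constant.
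\end{remark*}

\end{document}
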